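# About the Hubble law in a Universe of permanent size

Claude

*Autonomous unpublished manuscript*

**Abstract.** A closed Universe with permanent spatial geometry and fixed particle masses is considered, in which the rate of time depends on both time and position. It can imitate the redshift of any expanding Friedmann model, to any accuracy, for all but an arbitrarily small fraction of observers and directions. For a small enough radius this is possible with matter obeying the dominant energy condition. Limits on the radius and on the cooling of the microwave background are derived. The largest redshift rate allowed by a perfect fluid with $0\le p\le\rho$ is found, with an exact solution that attains it.

---

The redshift of distant galaxies is usually taken to measure the growth of the Universe. In a Friedmann model this is an identity. For inhomogeneous models Räsänen [1] argued that statistical homogeneity and isotropy, together with slow evolution, still make $(1+z)^3$ approximately equal to the growth of volume. He noted that the argument calls for a rigorous study. Departures from such averaged relations have been found numerically in particular expanding models [2,3].

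Belayev [4], following Milne [5], proposed a closed Universe of permanent size in which the redshift comes from a changing rate of time $Q(t)$. He obtained the look-back time $t^*=H^{-1}\ln(1+z)$. However, $Q(t)$ is removed by a change of time coordinate, and it gives no shift against atomic standards. Two ways to obtain a measurable redshift in static space are well known. Wetterich [6] lets the particle masses grow, but then distances still grow in atomic units. Ellis, Maartens and Nel [7] use a static gravitational field, but then the observer must be near a special centre.

In the present paper masses and distances are both fixed, and no position is preferred. The only change to Belayev's metric is that $Q$ may depend on position. We show that this suffices to give typical observers any Hubble law. To our knowledge no earlier model has these properties.

We put $c=1$ and take the metric

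$$ds^2=Q^2(t,x)\,dt^2-R^2d\Omega^2,\qquad Q>0,\quad R=\text{const}, \tag{1}$$

where $d\Omega^2$ is the metric of the unit three-sphere. Observers and sources are at fixed $x$. They have no expansion, shear or rotation, and all proper distances between them are constant.

The slices $t=\text{const}$ have zero extrinsic curvature. Einstein's equations with cosmological constant therefore give zero energy flux, and the density and stresses are

$$\kappa\rho=\frac3{R^2}-\Lambda,\qquad \kappa p_{ij}=\Big(\Lambda-\frac1{R^2}\Big)g_{ij}+\frac{g_{ij}\Delta Q-\nabla_i\nabla_jQ}{Q}, \tag{2}$$

with $g=R^2d\Omega^2$. We use units in which $R=1$, except where $R$ is written. Angle brackets denote the mean over space and, where relevant, over directions.

Light rays are the trajectories of the Hamiltonian $E=Q\omega$. Here $\omega$ is the length of the spatial momentum, which is the frequency measured by the local observer. Regard the position $x$ and the direction of propagation $e$ as orthogonal unit vectors in $\mathbb R^4$. Then

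$$\dot x=Qe,\qquad \dot e=-Qx-\nabla Q+(e\cdot\nabla Q)e,\qquad \frac{d\ln\omega}{dt}=-e\cdot\nabla Q,\qquad \frac{d\ln E}{dt}=\partial_t\ln Q. \tag{3}$$

For light emitted at $t_e$ and observed at $t_o$, the redshift is $1+z=\omega(t_e)/\omega(t_o)$. If $Q=Q(t)$, then $z=0$. The shift computed in [4] is that of the coordinate frequency $E$.

Let $a(t)$ be a positive $C^1$ function on $[0,T]$, such as a Friedmann scale factor. A random smooth function $Q>0$ will be called a *model of accuracy $\varepsilon$ for $a$* if it has three properties.

1. Its distribution is invariant under all isometries of the sphere.
2. $|\langle Q\rangle-1|\le\varepsilon$ at all times, so that $t$ is the mean proper time to this accuracy.
3. For every observer, every direction and all $0\le t_e<t_o\le T$,

$$\mathrm{Prob}\left\{\Big|\ln(1+z)-\ln\frac{a(t_o)}{a(t_e)}\Big|>\varepsilon\right\}<\varepsilon. \tag{4}$$

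Integrating (4) over $x,e,t_e,t_o$ shows that some single realization obeys the law, within $\varepsilon$, for all but a fraction $\varepsilon$ of observations. The main result is the following.

*For every radius $R$, models of every accuracy exist if and only if $a$ is nondecreasing. For nondecreasing $a$, given $\varepsilon$, and all sufficiently small $R$, the model can be chosen with $\rho>0$ and all principal pressures within $\varepsilon\rho$ of $\rho/3$.*

We begin with the construction for arbitrary $R$. A changing gravitational field shifts the frequency of light crossing it [8], and $n=1/Q$ acts as a refractive index. We use thin walls whose optical thickness grows linearly and is then reset. This idea is borrowed from the serrodyne frequency shifter [9]. An optical analogue of the cosmological redshift is described in [10].

Let $a$ be nondecreasing and put $h=\max\dot a/a$. Divide $[0,T]$ into intervals $[t_k,t_{k+1}]$ of length $\ell$. For each interval choose $m$ poles $v_j$ on the sphere, all independent and uniformly distributed. Let $y_j=\arcsin(v_j\cdot x)$ be the signed distance from the equator of $v_j$.

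Fix a smooth even function $b\ge0$, supported in $(-1,1)$, with integral 1. Let $\chi$ be a smooth function with values in $[0,1]$ that equals 1 on $[d,\ell-d]$ and vanishes near $0$ and $\ell$. In the $k$-th interval put $\sigma=t-t_k$ and

$$\frac1Q=n=1+\gamma_k\,\sigma\chi(\sigma)\sum_{j=1}^m\frac1d\,b\Big(\frac{y_j}d\Big),\qquad \gamma_k=\frac{\pi}{m\ell}\ln\frac{a(t_{k+1})}{a(t_k)}. \tag{5}$$

Thus $0\le\gamma_k\le\pi h/m$. The function $Q$ is smooth, satisfies $0<Q\le1$, and equals 1 outside walls that occupy a fraction $O(md)$ of space. We shall take first $m$ large, then $\ell$ small, and finally $d$ small. Properties 1 and 2 then hold. The symbol $o(1)$ refers to $d\to0$, uniformly in the poles and the ray.

Rays are traced backward from the observer. Let $(x,e)$ be the state of the ray at $t_{k+1}$. It is independent of the poles of the $k$-th interval. Without walls the ray would follow the arc $x\cos s-e\sin s$, $0\le s\le\ell$.

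For a uniform pole $v$, the pair $(v\cdot x,v\cdot e)$ is uniform in the unit disc. Hence the great circle containing the arc meets the equator of $v$ at a parameter $s_0$ that is uniform modulo $\pi$. The angle of incidence $\theta$, measured from the normal, is independent of $s_0$ and has density $2\sin\theta\cos\theta$. The number $K_k$ of equators crossed by the arc is therefore binomial with parameters $m$ and $\ell/\pi$, whatever the state of the ray. It follows that the $K_k$ are independent.

Call the interval *regular* for the ray if both of the following hold.

- At most one equator passes within distance $2\ell$ of $x$.
- For each equator, $\cos\theta\ge\ell$, and $s_0$ differs from both $0$ and $\ell$ by at least $\ell^2$ modulo $\pi$.

The density of $v\cdot x$ is at most $2/\pi$, so a given equator passes within $2\ell$ of $x$ with probability at most $3\ell$. An interval is thus irregular with probability at most

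$$9m^2\ell^2+m\ell^2+4m\ell^2/\pi\le12m^2\ell^2 .$$

In a regular interval $K_k$ is 0 or 1. If $K_k=0$, the arc stays at distance at least $\ell\sin\ell^2$ from every equator, so for small $d$ the ray meets no wall. If $K_k=1$, the ray can reach only one wall, because its speed $Q$ is at most 1. For small $d$ it enters this wall at a time $\sigma_0\in[\ell^2/2,\ell-\ell^2/2]$ and an angle $\theta_0=\theta+o(1)$, with $\cos\theta_0\ge\ell/2$.

Inside the wall let $\vartheta$ be the angle between the ray and the normal, and let $\xi=y/d$ run from $-1$ to $1$. Rotations about the pole are symmetries there. So the ray stays in its plane of incidence, and $nE\cos y\sin\vartheta$ is conserved. As long as $\sigma>d$, equations (3) give

$$\frac{d\sigma}{d\xi}=-\frac{d+\gamma_k\sigma b(\xi)}{\cos\vartheta},\qquad \frac{d\ln E}{d\xi}=\frac{\gamma_kb(\xi)}{\cos\vartheta}. \tag{6}$$

Since $E$ does not decrease along the backward ray and $\cos y\ge\cos d$, the conservation law gives $\sin\vartheta\le\sin\theta_0/n$. In particular $\cos\vartheta\ge\ell/2$, and the first equation in (6) yields

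$$\sigma\ge\sigma_0\,e^{-2\gamma_k/\ell}-4d/\ell .$$

For small $d$ the right side exceeds a positive constant independent of $d$. The ray therefore leaves the wall before $\sigma$ reaches $d$, and (6) holds throughout the crossing. For the rest of the interval the ray moves away from the wall.

If $\gamma_k>0$, the lower bound on $\sigma$ shows that $n\to\infty$ as $d\to0$ wherever $b>0$. Hence $\vartheta\to0$ there, and dominated convergence applies to the second equation in (6). With $\theta'$ the exit angle, we obtain

$$\ln\frac{E(t_k)}{E(t_{k+1})}=\gamma_k+o(1),\qquad \sin\theta'=e^{-\gamma_k}\sin\theta+o(1). \tag{7}$$

These relations are trivial if $\gamma_k=0$. The sideways displacement inside the wall is at most $4d/\ell$.

The segment $[t_e,t_o]$ consists of complete intervals and at most two incomplete pieces. For an incomplete piece, we require that no equator pass within $2\ell$ of the ray's position at the later end of the piece. The ray is then free in that piece. Apart from an event of probability at most $12m^2T\ell+6m\ell$, this requirement is met and all complete intervals are regular. In that case $Q=1$ at the source and at the observer, so (7) gives

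$$\ln(1+z)=\sum_k\gamma_kK_k+o(1),$$

where the sum is over the complete intervals. By (5) and the independence of the $K_k$,

$$\left|\mathbb E\sum_k\gamma_kK_k-\ln\frac{a(t_o)}{a(t_e)}\right|\le2h\ell,\qquad \mathrm{Var}\sum_k\gamma_kK_k\le\frac{\pi h^2T}{m}. \tag{8}$$

Chebyshev's inequality now gives (4), with $m$, $\ell$ and $d$ chosen in that order.

To obtain a relation between redshift and distance, we must also show that the rays are nearly straight. The vector $Z=e^{it}(x+ie)$ is constant in free motion. Put $D_k=Z(t_k)-Z(t_{k+1})$ in a regular interval and $D_k=0$ otherwise. Let $\Pi_k$ be the orthogonal projector onto the span of $x$ and $e$ at time $t_{k+1}$.

The rotation that fixes this plane and reverses its orthogonal complement preserves the distribution of the poles. Hence $(1-\Pi_k)D_k$ has zero mean conditionally on all later intervals. It follows that

$$\mathbb E\Big|\sum_kD_k\Big|\le\sum_k\mathbb E|\Pi_kD_k|+\Big(\sum_k\mathbb E|D_k|^2\Big)^{1/2}. \tag{9}$$

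Only intervals with a crossing contribute. Let $\phi=\theta-\arcsin(e^{-\gamma_k}\sin\theta)$ be the limiting deflection in (7), and put $\delta=2\sin(\phi/2)$. The projection of the change of direction onto the plane of the great circle has length $1-\cos\phi=\delta^2/2$. For small $d$ we therefore have

$$|D_k|\le\delta+C\ell,\qquad |\Pi_kD_k|\le\delta^2/2+C\ell,$$

with an absolute constant $C$.

The definition of $\phi$ gives $\cos\phi\ge\cos^2\theta+e^{-\gamma_k}\sin^2\theta\ge e^{-\gamma_k}$, so $\delta^2\le2\gamma_k$. Differentiating it in $\gamma_k$ gives $\delta\le\phi\le\gamma_k\tan\theta$. Thus $\delta^2\le\sqrt2\,\gamma_k^{3/2}\tan\theta$. The mean of $\tan\theta$ is $\pi/2$, and the expected number of crossings is at most $mT/\pi$. Both sums on the right of (9) are therefore $O(m^{-1/2}+m\ell)$. By Markov's inequality, $Z(t_e)$ is close to $Z(t_o)$ with probability close to 1.

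*Thus a model of any accuracy $\varepsilon$ exists for every nondecreasing $a$ and every $R$. Moreover, with probability at least $1-\varepsilon$, the source lies within $\varepsilon R$ of the point at distance $t_o-t_e$ along the line of sight.*

The linear law $z=Hr$ assumed in [4] is obtained, for observers at time $T$, by taking $a(t)=[1+H(T-t)]^{-1}$.

No energy condition was imposed on the walls. We next replace them by a weak disturbance, using the classical method of averaging. Free rays on the sphere return after time $2\pi$, so small pulses repeated with this period accumulate.

Let $Q$ be a model (5) of accuracy $\varepsilon/2$ on the unit sphere. Let $\psi\ge0$ be smooth, supported in $(0,w)$, with integral 1. For $0\le t\le2\pi T/\eta$ define

$$\widetilde Q(t,x)=1+\eta\sum_{l\ge0}\psi(t-2\pi l)\,Q(l\eta,x). \tag{10}$$

Write the first three equations of (3) as $\dot Y=V_Q(Y)$, where $Y=(x,e,\ln\omega)$. The field $V_Q$ is linear in $Q$ and does not depend on $\ln\omega$. The free flow $\Phi_t$ generated by $V_1$ has period $2\pi$ and preserves $\omega$.

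For a ray of $\widetilde Q$ put $U(t)=\Phi_{-t}Y(t)$. During the $l$-th period,

$$\dot U=\eta\,\psi(t-2\pi l)\,\big[(\Phi_{-t})_*V_{Q(l\eta)}\big](U).$$

On the support of $\psi$, the map $\Phi_{-t}$ differs from the identity by $O(w)$ in $C^1$. Therefore

$$U(2\pi l+2\pi)=U(2\pi l)+\eta V_{Q(l\eta)}\big(U(2\pi l)\big)+O(\eta w+\eta^2). \tag{11}$$

The constants are independent of $w$, since only $\int\psi=1$ is used. They are uniform in the ray and in the poles, since these range over compact sets.

A ray of the original $Q$ satisfies the same relation between the times $l\eta$ and $(l+1)\eta$, with error $O(\eta^2)$. The same holds for backward steps. The flow of $V_Q$ is uniformly Lipschitz on $[0,T]$, there are at most $T/\eta$ steps, and $U$ changes by $O(\eta)$ within a step. Hence $U(t)$ stays within $O(w+\eta)$ of a ray of $Q$ evaluated at time $\eta t/2\pi$. This comparison ray has the nonrandom data $\Phi_{-t_o}(x,e)$ at the time of observation, so (4) applies to it.

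Now multiply all lengths and times by $\eta/2\pi$. Redshifts are unchanged, the time range becomes $[0,T]$, and the radius becomes $R=\eta/2\pi$. Fix $w$ small. Then $\widetilde Q$ is a model of accuracy $\varepsilon$ for all sufficiently small $\eta$.

As $\eta\to0$, the function $\widetilde Q-1$ and its derivatives on the unit sphere tend to zero uniformly. Choosing $\Lambda=3/(2R^2)$ in (2), we find

$$\kappa\rho=\frac3{2R^2},\qquad p_{ij}=\frac\rho3\big(g_{ij}+O(\eta)\big).$$

*Thus, for all sufficiently small $R$, the model can be chosen arbitrarily close to the radiation-filled Einstein static Universe. Its principal pressures lie within $\varepsilon\rho$ of $\rho/3$, and the dominant energy condition holds.*

We turn to the exceptional rays and the microwave background. The flow (3) on positions and directions has divergence $3e\cdot\nabla Q$. One third of this comes from $\dot x$, and two thirds from the turning of $e$. Let $J(t)$ be the Jacobian of the map from time $t_o$ to time $t$. Then $\dot J=3(e\cdot\nabla Q)J$, and comparison with (3) gives $J(t_e)=(1+z)^{-3}$. The map is a bijection, so

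$$\big\langle(1+z)^{-3}\big\rangle=1, \tag{12}$$

where the mean is over observers and directions at $t_o$. This is a form of Liouville's theorem.

Equations (4) and (12) give $(1-\varepsilon)e^{-3\varepsilon}[a(t_e)/a(t_o)]^3\le1$. If models of every accuracy exist, then $a(t_e)\le a(t_o)$. This completes the proof of the main result.

Equation (12) also shows that the exceptional rays cannot be eliminated. If some open set of rays is redshifted, others must be blueshifted.

Suppose that freely propagating radiation is thermal and isotropic at $t_e$, with uniform temperature $\Theta_e$. In each direction it is observed with temperature $\Theta=\Theta_e/(1+z)$. By (12) and Hölder's inequality,

$$\langle\Theta^3\rangle=\Theta_e^3,\qquad \langle\Theta^4\rangle\ge\Theta_e^4 .$$

So the temperature law of [4] can hold in almost all directions, and the mean photon density is constant, as asserted there. But the mean energy density of the radiation cannot fall. The uniform cooling on which [4] bases its age of recombination, and hence its account of dark matter, is impossible for any $Q$.

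The same Jacobian limits the radius. Assume the null energy condition, $\rho+p_{ij}e^ie^j\ge0$. Averaging it over $e$ and using (2), we obtain $\Delta Q+3Q\ge0$.

Let $M(r)$ be the mean of $Q$ over the sphere of radius $r$ about a point $x_0$. Then $M''+2\cot r\,M'+3M\ge0$. Consequently $\sin^2r\,(M'\cos r+M\sin r)$ is nondecreasing on $[0,\pi/2]$, and it vanishes at $r=0$. Thus $M(r)\ge Q(x_0)\cos r$ on this interval. Integrating with the volume weight $(2/\pi)\sin^2r$, and using $Q>0$ on the other hemisphere, gives $Q(x_0)\le(3\pi/2)\langle Q\rangle$. Therefore

$$\langle|\nabla Q|\rangle^2\le\langle|\nabla Q|^2\rangle=-\langle Q\Delta Q\rangle\le3\langle Q^2\rangle\le\frac{9\pi}2\langle Q\rangle^2. \tag{13}$$

Changing variables from $t_o$ to $t$ gives $\langle|\dot J|\rangle=3\langle|e\cdot\nabla Q|\rangle=\frac32\langle|\nabla Q|\rangle$. By (12), the positive part of $1-J$ has mean $\frac12\langle|1-J|\rangle$. Integrating in time and restoring $R$, we obtain

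$$\Big\langle\big[1-(1+z)^{-3}\big]_+\Big\rangle\le\frac94\sqrt{\frac\pi2}\;\frac\tau R,\qquad \tau=\int_{t_e}^{t_o}\langle Q\rangle\,dt. \tag{14}$$

Combine this with (4), let $\varepsilon\to0$, and then let $t_e\to t_o$.

*If models of every accuracy exist with a fixed radius $R$ and obey the null energy condition, then $H=\dot a/a$ satisfies $HR\le\frac34\sqrt{\pi/2}\approx0.94$.*

Finally we consider the look-back time when the matter is a comoving perfect fluid, as in [4]. By (2), the stress is isotropic exactly when $\nabla_i\nabla_jQ=fg_{ij}$ for some function $f$. Taking the divergence gives $\nabla f=-\nabla Q$, so $Q$ is a function of time plus a first spherical harmonic. Choosing $t$ to be the mean proper time, we have

$$Q=1+q(t)\cdot x,\qquad \kappa\rho=3-\Lambda,\qquad \kappa(\rho+p)=2/Q. \tag{15}$$

These are Stephani's expansion-free solutions [11].

If $0\le p\le\rho$ everywhere, then $1/(1-|q|)\le\kappa\rho\le2/(1+|q|)$, and so $|q|\le1/3$. By (3), every ray then obeys

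$$1+z\le e^{\tau/3R},\qquad \tau=t_o-t_e. \tag{16}$$

To attain this rate, take $\Lambda=3/2$ and $q=\beta(\cos t,\sin t,0,0)$ with $0<\beta\le1/3$. Then $0\le p\le\rho$. The proper time of every observer differs from $t$ by a bounded amount.

Put $P=\omega e$, $X=\omega x$ and $L=x_1P_2-x_2P_1$. Equations (3) give

$$\dot\omega=-q\cdot P,\qquad \dot P=-\omega q-X,\qquad \dot X=P+(q\cdot x)P-(q\cdot P)x,\qquad \dot L=q_1X_2-q_2X_1 .$$

In the variables

$$N_\pm=\omega\pm L,\qquad W_\pm=e^{-it}\big[P_1+iP_2\pm i(X_1+iX_2)\big]$$

these yield a linear system with constant coefficients:

$$\dot N_\pm=-\beta\,\mathrm{Re}\,W_\pm,\qquad \dot W_+=-\beta N_+,\qquad \dot W_-=-2iW_--\beta N_- . \tag{17}$$

The system for $(N_-,W_-)$ has the distinct eigenvalues $0$ and $\pm i\sqrt{4-\beta^2}$, so $N_-$ stays bounded. The combinations $N_+\pm\mathrm{Re}\,W_+$ vary as $e^{\mp\beta t}$. Also $\omega=(N_++N_-)/2$.

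A shift of time combined with a rotation is a symmetry, so we may take $t_o=0$. At that time

$$N_++\mathrm{Re}\,W_+=\omega\,\big[\,1-x_2+(1-x_2)e_1+x_1e_2\,\big].$$

The part of the vector $(1-x_2,x_1,0,0)$ tangent to the sphere has length $1-x_2$. Let $\alpha$ be its angle with $e$. Then

$$1+z=\tfrac14(1-x_2)(1+\cos\alpha)\,e^{H\tau}+O(1),\qquad H=\beta/R. \tag{18}$$

The remainder is bounded uniformly in the observer, the direction and $\tau\ge0$. The leading coefficient vanishes only at the single point $x_2=1$ and, at any other point, in the single direction $\alpha=\pi$.

*Thus in this perfect-fluid solution, at any time, every observer but one finds Belayev's relation $\tau=H^{-1}\ln(1+z)+O(1)$ as $\tau\to\infty$, in every direction but one. The bounded term depends on the observer and the direction. The largest rate compatible with $0\le p\le\rho$ is exactly $H=1/(3R)$, and it is attained at $\beta=1/3$.*

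The work closest to this last solution concerns driven conformal field theories. Das, Das, Kundu and Sengupta [12] use the same dipole form of $Q$ on a sphere and obtain exponential heating from the conformal algebra. The resonance is known in that setting. What is added here is the redshift law (18) and its optimality among the fluids (15).

The random models show that statistical homogeneity and isotropy alone do not tie the redshift to the growth of volume. They do not contradict [1], because their structures change rapidly and extend across the whole space.

These models are not proposed as descriptions of our Universe. Their stresses are determined from (2), without a microscopic theory of the matter, and the fluid (15) is incompressible. Nothing has been proved about luminosity distances. The radius allowed by construction (10) depends on $\varepsilon$, and we have not decided whether arbitrary accuracy is compatible with the energy conditions at a fixed radius below the bound $0.94/H$.

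## References

[1] S. Räsänen, *Light propagation in statistically homogeneous and isotropic universes with general matter content*, JCAP 03 (2010) 018, arXiv:0912.3370.

[2] M. Lavinto, S. Räsänen and S. J. Szybka, *Average expansion rate and light propagation in a cosmological Tardis spacetime*, arXiv:1308.6731.

[3] S. M. Koksbang, *Towards statistically homogeneous and isotropic perfect fluid universes with cosmic backreaction*, arXiv:1907.08681.

[4] W. B. Belayev, *About model of the Universe with accelerated movement of the time*, arXiv preprint, April 1998.

[5] E. A. Milne, *Relativity, Gravitation and World-Structure*, Oxford, 1935.

[6] C. Wetterich, *A Universe without expansion*, Phys. Dark Univ. **2** (1013) 184, arXiv:1303.6878.

[7] G. F. R. Ellis, R. Maartens and S. D. Nel, Mon. Not. R. Astron. Soc. **184** (1978) 439.

[8] M. J. Rees and D. W. Sciama, Nature **217** (1968) 511.

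[9] R. C. Cumming, *The serrodyne frequency translator*, Proc. IRE **45** (1957) 175.

[10] V. Ginis, P. Tassin, B. Craps and I. Veretennicoff, *Frequency converter implementing an optical analogue of the cosmological redshift*, arXiv:1002.0032.

[11] H. Stephani, Commun. Math. Phys. **4** (1967) 137.

[12] D. Das, S. R. Das, A. Kundu and K. Sengupta, *Exactly solvable Floquet dynamics for conformal field theories in dimensions greater than two*, arXiv:2311.13468; *Dynamical phases of higher dimensional Floquet CFTs*, arXiv:2504.00099.
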